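\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}

\title{\bf The Elastic Karcher Mean of Smooth Functional Data:\\ Nowhere Monotone Templates and the Failure of Root-$n$ Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elastic registration aligns functional observations to their Karcher mean under the Fisher--Rao metric, and later analyses treat this mean as a curve with the typical shape of the population. We show that it can be a very different object, even for smooth and fully observed data. For a signal perturbed by smooth Gaussian noise with full support, at any positive noise level and under arbitrary warping, every population Karcher mean is nowhere monotone, and the number of peaks of the sample mean of $n$ curves is at least of order $n^{1/3}$. For a class of curves that increase apart from at most one shallow dip, which includes a family of random cubic polynomials, we find the exact orders. The sample mean has order $n^{5/7}$ peaks, and its $l$th deepest dip has depth of order $l^{-17/5}$. In this class the sample mean is not root-$n$ consistent in amplitude distance: with probability tending to one, it lies outside any given ball of radius $o(n^{-6/13})$.
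\end{abstract}

\noindent{\it Keywords:} elastic functional data analysis, Fr\'echet mean, phase variation, registration, spurious peaks

\section{Introduction}

Many questions about functional data concern a typical shape. A growth study may ask how many spurts a typical child goes through, and a traffic forecast may ask how high the evening peak will be. Such features occur at different times in different observations, so the curves are first \emph{registered} to a common template. In elastic functional data analysis (EFDA), the template is the Karcher mean under the amplitude distance \citep{srivastava2011,srivastava2016}. For example, \citet{wang2025} construct conformal prediction bands for a partially observed curve, with the target registered to the Karcher mean of a training set. Their coverage argument works for any independently chosen template. The target is meaningful, however, only if the template represents the population and stabilizes as the training set grows. They name the estimation of this mean under heterogeneous amplitudes as an open issue.

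Two expectations lie behind such uses of the Karcher mean. The first is that smooth curves with few peaks have a mean with few peaks. The second is that this mean can be estimated as accurately as an ordinary average. Both hold when the curves are rescaled, shifted and warped copies of one signal \citep{kurtek2011}. We show that both can fail once the number of peaks varies across the population, however rarely it does so.

The cause is the square root in the metric. Adding a dip of depth $s^2$ to a template raises the mean squared distance by at most $s^2$. A curve with an unmatched dip of depth $r^2$ gains about $sr$ from it, provided the two dips are within about $\sqrt{sr}$ of each other. The total gain is of order $s^{3/2}$, which exceeds the cost when $s$ is small. The mean therefore acquires dips at every scale. We prove three kinds of results.
\begin{enumerate}[leftmargin=*]
\item \textbf{The population mean is nowhere monotone.} For a random $C^1$ function with full support, no local minimizer of the mean squared amplitude distance rises or falls throughout any interval (Theorem~\ref{thm:pop}).
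\item \textbf{The number of peaks grows polynomially.} For smooth Gaussian data with full support, the sample mean has at least $cn^{1/3}$ peaks (Theorem~\ref{thm:general}). For curves with at most one shallow dip, we determine the number of peaks and the depths of the dips up to constant factors (Theorem~\ref{thm:sharp}).
\item \textbf{Root-$n$ convergence fails.} For the same one-dip curves, the sample mean does not approach any fixed function at a rate faster than $n^{-6/13}$ (Theorem~\ref{thm:slow}).
\end{enumerate}

\noindent\textbf{Related work.} \citet{srivastava2011} and \citet{kurtek2011} prove consistency when the additive noise is constant in time. \citet{lahiri2015} and \citet{bruveris2016} study optimal matchings of two curves. Our Lemma~\ref{lem:runs} is a scalar version of the matching structure in the former paper. \citet{chabassier2026} define a population elastic mean for causal inference and prove it well posed under geometric assumptions. The closest work is that of \citet{kim2023}, who observe numerically that the fully elastic mean of noisy curves has spurious peaks and propose a penalized remedy, without a theoretical analysis. To our knowledge, the theorems below are the first to establish and quantify this effect, and to show that it persists in the population.

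\citet{devilliers2017} show that Fr\'echet means in quotient spaces are biased for a template observed with noise. Our results concern the regularity and sampling behavior of the mean itself. Slow rates for Fr\'echet means are known on spheres, where they come from a degenerate Hessian \citep{eltzner2019}. Means of persistence diagrams also retain shrunken copies of unmatched features \citep{turner2014}. Our comparisons by inserting and merging dips are in the spirit of optimal quantization \citep{graf2000}, and the perturbation argument for Theorem~\ref{thm:slow} resembles the isolation lemma of \citet{mulmuley1987}.

Section~\ref{sec:prelim} reviews EFDA. Sections~\ref{sec:pop} and~\ref{sec:sample} treat the population and sample means, Section~\ref{sec:examples} verifies the assumptions in examples, and Section~\ref{sec:discussion} discusses what remains open. Proofs are in the Appendix.

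\section{Preliminaries - the Karcher mean in EFDA}\label{sec:prelim}

Let $\mathcal F$ be the absolutely continuous functions on $[0,1]$, and let $\Gamma$ be the increasing diffeomorphisms of $[0,1]$. The square-root slope function (SRSF) of $f$ is $q_f=\operatorname{sign}(\dot f)|\dot f|^{1/2}$, and that of $f\circ\gamma$ is $q_f*\gamma=(q_f\circ\gamma)\sqrt{\dot\gamma}$. Write $g^+(T)$ and $g^-(T)$ for the total rise and fall of $g$ on a set $T$, and $V(g)=\|q_g\|^2$ for its total variation. Norms and inner products are those of $\mathbb L^2$ unless marked otherwise. The amplitude distance satisfies
\begin{equation}\label{eq:dist}
d_a^2(g,f)=\inf_{\gamma\in\Gamma}\|q_g-q_f*\gamma\|^2=V(g)+V(f)-2K(g,f),
\end{equation}
where $K(g,f)=\sup_{\gamma\in\Gamma}\langle q_g,q_f*\gamma\rangle$. It is a pseudometric, and $d_a(f,f\circ\gamma)=0$ for every nondecreasing absolutely continuous surjection $\gamma$ of $[0,1]$ \citep{lahiri2015,bruveris2016}. We may therefore insert pauses in a function, or traverse it at constant speed.

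Our data $f_1,\dots,f_n$ are i.i.d.\ copies of a random function $f$. A \emph{population} or \emph{sample Karcher mean} is a minimizer over $\mathcal F$ of, respectively,
\[
F(g)=\E\, d_a^2(g,f),\qquad F_n(g)=\frac1n\sum_{i=1}^n d_a^2(g,f_i).
\]
Local minimizers are defined with respect to $d_a$. Neither objective is affected by phase variation, so all assumptions on $f$ are needed only up to an arbitrary random warping.

A \emph{run} is a maximal interval of monotonicity of the constant-speed version of a function, and its \emph{height} is the variation over it. A \emph{dip} is a falling run in the interior of $[0,1]$. We call its height the \emph{depth}, and the square root of the depth the \emph{strength}. If $g$ has finitely many runs, $N(g)$ is its number of dips, each of which starts at an interior peak. Otherwise $N(g)=\infty$.

\begin{lemma}\label{lem:runs}
If $f$ has runs of signs $\sigma_1,\dots,\sigma_R$ and heights $h_1,\dots,h_R$, then for every $g\in\mathcal F$,
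\begin{equation}\label{eq:runs}
K(g,f)=\max_{0=t_0\le t_1\le\dots\le t_R=1}\ \sum_{k=1}^R\sqrt{h_k\,g^{\sigma_k}([t_{k-1},t_k])}.
\end{equation}
If every $f_i$ has finitely many runs, a sample Karcher mean exists.
\end{lemma}

We call the $t_k$ the \emph{cuts}. One further fact is used repeatedly. Let $\tilde g$ be obtained from $g$ by inserting a monotone segment of height $s^2$. Since any other function can pause during that segment,
\begin{equation}\label{eq:insert}
V(\tilde g)=V(g)+s^2,\qquad d_a(\tilde g,g)\le s,\qquad K(\tilde g,f)\ge K(g,f)\quad\text{for all }f\in\mathcal F.
\end{equation}
Throughout, $c$ and $C$ are positive constants that may depend on the law of $f$ and may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$.

\section{The population mean}\label{sec:pop}

The first result needs only that the population is not confined to special shapes.

\begin{assumption}\label{ass:support}
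The function $f$ is $C^1$, $\E V(f)<\infty$, and the law of $\dot f$ has full support in $C[0,1]$.
\end{assumption}

\begin{theorem}\label{thm:pop}
Under Assumption~\ref{ass:support}, every local minimizer of $F$ is nonconstant, and its constant-speed version is monotone on no interval. In particular, no piecewise monotone function and no $C^1$ function is a local minimizer of $F$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:pop} neither assumes nor asserts that a minimizer exists. It says that any minimizer has a dense set of peaks, however smooth the data and however small the noise.
\end{remark}

\begin{remark}
Equality in \eqref{eq:runs} forces a registered curve to pause wherever the template moves against the curve's current run. Suppose that $f$ has finitely many runs and $\dot f\ne0$ almost everywhere. Then registration of $f$ to the template of Theorem~\ref{thm:pop} has no solution in $\Gamma$.
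\end{remark}

\section{The sample mean}\label{sec:sample}

A \emph{one-dip curve} has three runs: it rises by $A$, falls by $r^2$, and rises by $B$. We put $H=A+B$ and call $u=A/H$ the \emph{position} of its dip. In a smooth population, a dip is created when the minimum of $\dot f$ crosses zero. If this minimum is $-\xi$, the depth is of order $\xi^{3/2}$. It is therefore $r^{4/3}$ that should have a positive density near zero.

\begin{assumption}\label{ass:fold}
$\E V(f)<\infty$, and there is a nondegenerate box $\mathcal B=[A_-,A_+]\times[B_-,B_+]\times(0,v_0]$ in $(0,\infty)^3$ such that, for all Borel $E\subset\mathcal B$,
\[
\pr\big(f\text{ is a one-dip curve and }(A,B,r^{4/3})\in E\big)\ge c\,|E|.
\]
\end{assumption}

Apart from the moment condition, this places no restriction on the rest of the population.

\begin{theorem}\label{thm:general}
Under Assumption~\ref{ass:fold}, almost surely for all large $n$, every local minimizer $\hat g$ of $F_n$ satisfies $N(\hat g)\ge cn^{1/3}$.
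\end{theorem}

\subsection{Exact orders for curves with at most one dip}

We next consider the simplest populations in which the number of peaks varies.

\begin{assumption}\label{ass:one}
For some $\kappa\ge1$, almost surely either $f$ is increasing with total rise $H\in[1/\kappa,2\kappa]$, or $f$ is a one-dip curve with $A,B\in[1/\kappa,\kappa]$ and $r\le r_0$. Here $r_0>0$ is a sufficiently small constant that depends only on $\kappa$. On the second event, $(A,B,r^{4/3})$ has a bounded density.
\end{assumption}

\begin{theorem}\label{thm:sharp}
Under Assumptions~\ref{ass:fold} and~\ref{ass:one}, the following hold almost surely, for every choice of sample Karcher means $\hat g_n$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For all large $n$, $\ cn^{5/7}\le N(\hat g_n)\le Cn^{5/7}$.
\item For all large $n$, the depth $D_l$ of the $l$th deepest dip of $\hat g_n$ satisfies $D_l\le Cl^{-17/5}$ for all $l\le N(\hat g_n)$, and $D_l\ge cl^{-17/5}$ for all $l\le cn^{5/7}$.
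\item Every subsequence of $(\hat g_n)$ has a further subsequence converging in $d_a$. Each limit is a population Karcher mean with infinitely many dips, of depths $D_l\asymp l^{-17/5}$.
\end{enumerate}
\end{theorem}

\begin{remark}
No observation in this model has more than one interior peak. The exponents are the same for every law satisfying the assumptions, even if dips are very rare. The individual dips of the mean are small: deleting all but the $L$ deepest moves it by at most $CL^{-6/5}$ in amplitude distance.
\end{remark}

\subsection{Failure of root-$n$ convergence}

Although the dips are small, they determine the accuracy of the sample mean. The amplitude distance is sensitive to the gaps between neighboring dips, and each small dip is located by only a few curves.

\begin{theorem}\label{thm:slow}
Under Assumptions~\ref{ass:fold} and~\ref{ass:one}, if $\varepsilon_n=o(n^{-6/13})$, then
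\[
\sup_{g\in\mathcal F}\ \pr\big(d_a(\hat g_n,g)\le\varepsilon_n\text{ for some sample Karcher mean }\hat g_n\big)\longrightarrow0.
\]
\end{theorem}

\begin{remark}
Since $6/13<1/2$, we have $\sqrt n\,d_a(\hat g_n,g)\to\infty$ in probability for every $g$. This holds whether or not the population mean is unique. There is thus no central limit theorem at the usual scale in the amplitude metric.
\end{remark}

\subsection{Signals with several peaks}

When amplitude variation is small, the main runs of a signal can be treated separately.

\begin{proposition}\label{prop:pieces}
Given $h_1,\dots,h_M,\delta>0$, there is $\varepsilon>0$ with the following property. Suppose each $f_i$ has finitely many runs and is a concatenation of $M$ pieces. Suppose its $k$th piece is within amplitude distance $\varepsilon$ of a monotone function of height $h_k$ and sign $(-1)^{k+1}$, and begins and ends with runs of that sign and of height at least $\delta$. Then every sample Karcher mean is a concatenation of sample Karcher means of the $M$ samples of pieces.
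\end{proposition}

If all pieces are monotone, \eqref{eq:runs} shows that the mean has $M$ runs, whose square-root heights are ordinary sample averages. Both expectations from the Introduction then hold. If instead one piece satisfies Assumptions~\ref{ass:fold} and~\ref{ass:one} and the others are monotone, the mean has order $n^{5/7}$ peaks.

\section{Examples}\label{sec:examples}

Call $f_0\in C^3[0,1]$ a \emph{shoulder} if $\dot f_0>0$ except at one interior point $t_0$, where $\dot f_0(t_0)=0$ and $f_0'''(t_0)>0$.

\begin{proposition}\label{prop:fold}
Let $f_0$ be a shoulder. Let $\varphi_1,\varphi_2,\varphi_3\in C^3$ be such that the vectors
\[
\big(\varphi_k(t_0)-\varphi_k(0),\ \varphi_k(1)-\varphi_k(t_0),\ \dot\varphi_k(t_0)\big),\qquad k=1,2,3,
\]
are linearly independent. Let $f=W+\sum_k\xi_k\varphi_k$, where $W\in C^3$ and $\xi\in\R^3$ are independent and $\E V(f)<\infty$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
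\item Assumption~\ref{ass:fold} holds if $\xi$ has a density bounded below near a point $\xi^0$ for which $f_0-\sum_k\xi^0_k\varphi_k$ lies in the $C^3$ support of $W$.
\item Assumption~\ref{ass:one} holds if $\xi$ has a bounded density and $f$ lies almost surely in a sufficiently small $C^3$ ball around $f_0$.
\end{enumerate}
\end{proposition}

\noindent\textbf{Example 1: signal plus Gaussian noise.} Let $f=S+Z$. Here $S$ is a fixed or random $C^3$ signal with $\E V(S)<\infty$, and $Z$ is an independent centered Gaussian process with full support in $C^3$. The squared exponential covariance qualifies, with any positive variance and length scale. Assumption~\ref{ass:support} is immediate.

The support of a centered Gaussian law is the closure of its Cameron--Martin space \citep{bogachev1998}. For $f_0=(t-\frac12)^3$, we can therefore choose orthonormal $\varphi_k$ in that space as in Proposition~\ref{prop:fold}. Then $Z=Z_0+\sum_k\xi_k\varphi_k$, with $\xi$ standard normal and independent of $Z_0$. The support of $Z_0$ is a closed subspace. Its sum with the span of the $\varphi_k$ is closed and dense, hence all of $C^3$. Part (a) applies with $W=S+Z_0$, so Theorems~\ref{thm:pop} and~\ref{thm:general} hold.

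\medskip
\noindent\textbf{Example 2: random cubics.} Let $\xi$ be uniform on $[-\delta,\delta]^3$ for a small $\delta>0$, and let
\[
f(t)=(1+\xi_3)(t-\tfrac12)^3+\xi_2(t-\tfrac12)^2+\xi_1(t-\tfrac12).
\]
The three vectors in Proposition~\ref{prop:fold} are $(\frac12,\frac12,1)$, $(-\frac14,\frac14,0)$ and $(\frac18,\frac18,0)$, and both parts apply. The Karcher mean of $n$ such cubics has order $n^{5/7}$ peaks and is not root-$n$ consistent.

\section{Discussion}\label{sec:discussion}

We have shown that the elastic Karcher mean can have far more peaks than any observation, and that enlarging the sample makes this worse. Conformal coverage with a template from an independent training set is unaffected. What changes is the registered target, which can acquire more and more flat pieces as the training set grows. Our theorems concern exact minimizers. A fixed grid, a bound on warping slopes, or a penalty as in \citet{kim2023} changes the problem, and the results suggest that such restrictions belong in the definition of the template.

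Several questions remain. First, we do not know the exact growth exponent for general Gaussian data, where several dips can be created together. Second, we do not claim that $6/13$ is sharp, and Theorem~\ref{thm:slow} does not cover other estimators or weaker distances. Finally, the constants depend on the frequency of small dips, so the sample size at which the effects become visible will vary between applications.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:runs}}

For $\gamma\in\Gamma$, let $p=q_f*\gamma$ and let $T_k$ be the preimage of the $k$th run. On $T_k$, the function $p$ has sign $\sigma_k$ and squared norm $h_k$. Cauchy--Schwarz gives $\int_{T_k}q_gp\le\sqrt{h_kg^{\sigma_k}(T_k)}$.

Conversely, fix cuts. If $g^{\sigma_k}([t_{k-1},t_k])>0$, let $p$ on that cell be the positive multiple of $q_g1\{\operatorname{sign}q_g=\sigma_k\}$ with squared norm $h_k$. Otherwise put $p=0$ on the cell, and traverse the $k$th run during a pause inserted in $g$ at $t_k$. Then $p$ is the SRSF of a function with the same runs as $f$, and it attains the sum in \eqref{eq:runs}. The maximum exists by continuity.

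For existence of a mean, take any $g$ and optimal cuts for all the $f_i$. Between consecutive cuts, rearrange $g$ into one rise followed by one fall. This preserves $V(g)$ and all the sums, so it does not increase $F_n$. It thus suffices to minimize over a fixed finite number of run heights, and $F_n$ is continuous and coercive in these. \qed

\subsection{Proof of Theorem~\ref{thm:pop}}

For increasing nonconstant $g$, Lemma~\ref{lem:runs} gives $\E K(g,f)=\E\sqrt{V(g)f^+([0,1])}>0$. Hence $F(\lambda^2g)<F(0)$ for small $\lambda>0$, and constants are not local minimizers.

Now let $g$ have constant speed, so that $|q_g|=v>0$. Suppose $g$ is monotone on $J=[\alpha,\beta]=[t_0-3\eta,t_0+3\eta]$. By symmetry, assume it increases there.

Fix a small $\varepsilon>0$. There is a continuous function within $\varepsilon/2$ of $q_g$ in $\mathbb L^2$ that is negative at $t_0$. By full support, there are an event $\mathcal A$ of positive probability, an interval $D\subset[t_0-\eta/2,t_0+\eta/2]$ and $r>0$ with the following property. On $\mathcal A$, we have $\|q_f-q_g\|<\varepsilon$, and $f$ decreases throughout $D$, by at least $r^2$ in total.

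Fix $f\in\mathcal A$ and a small $s>0$. Choose $\gamma$ such that $p=q_f*\gamma$ satisfies $\|p-q_g\|<\varepsilon$ and $\langle q_g,p\rangle\ge K(g,f)-sr/8$. Both $\int_0^tp^2$ and $\int_0^tq_f^2$ are within $\varepsilon(2v+\varepsilon)$ of $v^2t$, and $\int_0^tp^2=\int_0^{\gamma(t)}q_f^2$. For small $\varepsilon$ this gives $\sup_t|\gamma(t)-t|\le\eta/2$. Therefore
\[
[y_1,y_2]:=\gamma^{-1}(D)\subset[t_0-\eta,t_0+\eta].
\]
For small $\varepsilon$, the integrals $P_1=\int_\alpha^{y_1}p$ and $P_2=\int_{y_2}^\beta p$ are also positive.

For $x\in(\alpha,\beta)$, match $g$ on $[\alpha,x]$ linearly to $f\circ\gamma$ on $[\alpha,y_1]$. Then pause $g$ while $f\circ\gamma$ traverses $[y_1,y_2]$, and match $[x,\beta]$ linearly to $[y_2,\beta]$. Leave the matching outside $J$ unchanged. The resulting inner product is
\[
\Lambda(x)=\int_{J^c}q_gp+vP_1\sqrt{\frac{x-\alpha}{y_1-\alpha}}+vP_2\sqrt{\frac{\beta-x}{\beta-y_2}}\ \le\ K(g,f).
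\]
Since $p\le0$ on $[y_1,y_2]$ and $P_2>0$, we have $\Lambda(y_1)\ge\langle q_g,p\rangle$. On $[t_0-2\eta,t_0+2\eta]$ we have $|\Lambda''|\le C$, uniformly in $f\in\mathcal A$ and $s$. So for $|x-y_1|\le\eta$,
\[
\Lambda(x)\ge2\Lambda(y_1)-\Lambda(2y_1-x)-C(x-y_1)^2\ge K(g,f)-sr/4-C(x-y_1)^2.
\]

Let $g_{x,s}$ be $g$ with a dip of strength $s$ inserted at $x$. Matching this dip to $D$ gives $K(g_{x,s},f)\ge\Lambda(x)+sr$. Hence $K(g_{x,s},f)-K(g,f)\ge sr/2$ for all $x$ in a subinterval of $J$ of length $c\sqrt s$. By \eqref{eq:insert}, the difference is nonnegative for all $x$ and all $f$. Integrating over $x\in J$ and applying Fubini's theorem, we find an $x$ with
\[
F(g_{x,s})-F(g)\le s^2-cs^{3/2}.
\]
This is negative for small $s$, while $d_a(g_{x,s},g)\le s$. Thus $g$ is not a local minimizer. The last assertion follows because a nonconstant $C^1$ or piecewise monotone function is monotone and nonconstant on some interval. \qed

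\subsection{Coordinates for one-dip curves, and proof of Theorem~\ref{thm:general}}

For a template $g$ with total rise $G>0$, give time $t$ the \emph{position} $g^+([0,t])/G$. Let $\mu$ be the image of the measure $g^-$ under this map. A dip of strength $s$ is then an atom of $\mu$ of mass $s^2$. For a one-dip curve $f$, Lemma~\ref{lem:runs} becomes
\begin{equation}\label{eq:block}
\begin{aligned}
K(g,f)&=\sqrt{GH}+\max_{I=[a,b]\subset[0,1]}\big\{r\sqrt{\mu(I)}-\psi(a,b)\big\},\\
\psi(a,b)&=\sqrt G\big(\sqrt H-\sqrt{Aa}-\sqrt{B(1-b)}\big).
\end{aligned}
\end{equation}
We call a maximizing $I$ a \emph{block} of $f$, and the maximum its \emph{gain}. A subscript $i$ refers to $f_i$. For an increasing curve, $K(g,f)=\sqrt{GH}$.

Write
\[
\psi(x):=\psi(x,x)=\tfrac12\sqrt{GH}\big\{(\sqrt u-\sqrt x)^2+(\sqrt{1-u}-\sqrt{1-x})^2\big\}.
\]
When $G,A,B$ are bounded away from $0$ and $\infty$,
\begin{equation}\label{eq:psi}
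\psi(x)\asymp(u-x)^2,\qquad \partial_b\psi\ge c,\qquad -\partial_a\psi\ge c.
\end{equation}
The choice $I=\{u\}$ shows that the gain is nonnegative. Consequently every point $x$ of a block $I$ satisfies
\begin{equation}\label{eq:near}
c(u-x)^2\le r\sqrt{\mu(I)}.
\end{equation}

At a local minimizer of $F_n$, \emph{every block has positive mass}. Otherwise some $f_i$ has gain zero. By \eqref{eq:insert}, inserting a dip of strength $s$ at $u_i$ would change $F_n$ by at most $s^2-2r_is/n$, which is negative for small $s$.

Let $\I(\rho)$ be the set of indices of one-dip curves with parameters in $\mathcal B$ and $\rho/2<r_i\le\rho$. A number is \emph{dyadic} if it is an integer power of $2$.

\begin{lemma}\label{lem:count}
Under Assumption~\ref{ass:fold}, there are $c_0,c_*,\rho_0>0$ and events $\Omega_n$ with $\sum_n\pr(\Omega_n^c)<\infty$ on which the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=*]
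\item Let $\rho\in[n^{-1/2},\rho_0]$ be dyadic. Let $E$ be a union of at most $c_0n\rho^{4/3}$ intervals of total length at most $c_*$. Then at least $c_0n\rho^{4/3}$ indices $i\in\I(\rho)$ have $u_i\notin E$.
\item If Assumption~\ref{ass:one} also holds, at most $Cn\rho^{4/3}$ one-dip curves have $r_i\le\rho$, for every $\rho\ge n^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are an interval $U$ and $\rho_0>0$ such that $\pr(i\in\I(\rho),\,u_i\in E)\ge c|E|\rho^{4/3}$ for all Borel $E\subset U$ and $\rho\le\rho_0$. Divide $U$ into $k=\lceil8c_0n\rho^{4/3}\rceil$ equal cells. For small $c_0$, each cell contains no $u_i$ with $i\in\I(\rho)$ with probability at most $1/8$. The indicators of empty cells are negatively associated, so the Chernoff bound applies to their sum \citep{dubhashi1998}. With probability at least $1-e^{-ck}$, at most $k/4$ cells are empty.

With $c_*=|U|/4$, the set $E$ meets at most $k/4+2(k/8)$ cells. It therefore misses at least $k/4$ occupied cells. As $k\ge cn^{1/3}$, a union bound over dyadic $\rho$ proves (a). Part (b) follows from the bounded density and the binomial Chernoff bound at dyadic $\rho$.
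\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Almost surely for large $n$, the event $\Omega_n$ occurs, $n^{-1}\sum_iV(f_i)\le C$, and a fraction $\pi\ge c$ of the curves are one-dip curves with parameters in $\mathcal B$.

Let $\hat g$ be a local minimizer. Stationarity under scaling gives $V(\hat g)=n^{-1}\sum_iK(\hat g,f_i)$, so $V(\hat g)\le C$ by Cauchy--Schwarz. Appending a final rise $\eta$ to $\hat g$ increases $K$ for each of the above curves by at least $\sqrt{B_-}(\sqrt{G+\eta}-\sqrt G)$. Letting $\eta\downarrow0$ and using \eqref{eq:insert} gives $G\ge\pi^2B_-$. So \eqref{eq:near} applies to these curves.

Suppose $N(\hat g)<\infty$. Then $\mu$ consists of at most $k=N(\hat g)+2$ atoms. Take a dyadic $\rho\in[n^{-1/2},2n^{-1/2})$. For $i\in\I(\rho)$, the block $I_i$ lies in the interval centered at $u_i$ with radius $C\sqrt\rho\,\mu(I_i)^{1/4}$. By the Vitali covering lemma, some disjoint subfamily of these intervals has triples covering all these $u_i$.

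Every block has positive mass, so the subfamily has at most $k$ members. By H\"older's inequality, the triples have total length at most $C\sqrt\rho\,k^{3/4}\le Cn^{-1/4}k^{3/4}$. If $k\le cn^{1/3}$ with $c$ small, this contradicts Lemma~\ref{lem:count}(a).
\end{proof}

\subsection{The mean of curves with at most one dip}

The next lemma is deterministic, and its constants depend only on $\kappa$.

\begin{lemma}\label{lem:structure}
Let the curves satisfy the bounds in Assumption~\ref{ass:one}, and let $\hat g$ be a sample Karcher mean, with any choice of blocks. Then $G\asymp1$ and $\mu([0,1])\le4r_0^2$. Every block is a single point in a fixed compact subinterval of $(0,1)$, and $\mu$ is supported on the blocks.

Let $x_j$ be the atoms of $\mu$ and $s_j^2$ their masses. Say that $x_j$ \emph{holds} the $n_j$ curves whose block is $\{x_j\}$, and let $\bar r_j$ be the average of $r_i$ over these curves. Then
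\begin{equation}\label{eq:structure}
s_j=\frac{n_j\bar r_j}{n},\qquad\qquad \bar r_j\,s_k\le C(x_j-x_k)^2\quad(j\ne k).
\end{equation}
\end{lemma}

\begin{proof}
Put $\sqrt h=n^{-1}\sum_i\sqrt{H_i}$, and let $Y$ be the total fall of $\hat g$. We have $K(\hat g,f_i)\le\sqrt{GH_i}+r_0\sqrt Y$. Comparing $\hat g$ with an increasing function of height $h$ gives
\[
(\sqrt G-\sqrt h)^2+(\sqrt Y-r_0)^2\le r_0^2.
\]
This proves the first two claims. By \eqref{eq:near}, each block $I_i=[a_i,b_i]$ is within $Cr_0$ of $u_i$. All blocks thus lie in a fixed compact subinterval of $(0,1)$, on which the $\psi_i$ have bounded second derivatives.

With $G$ fixed, the measure $\mu$ and the blocks maximize
\[
\Phi=\frac2n\sum_i\big\{r_i\sqrt{\mu(I_i)}-\psi_i(a_i,b_i)\big\}-\mu([0,1])
\]
over all finite measures and closed intervals, where the sum is over one-dip curves. Indeed, any measure can be replaced by a finitely supported one with the same total mass and the same masses on the $I_i$, and every finitely supported measure comes from a function.

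Push $\mu$ and the blocks forward by $x\mapsto x+\eta v(x)$, with $v$ smooth and compactly supported in $(0,1)$, and differentiate at $\eta=0$. Since there are finitely many endpoints, we get
\begin{equation}\label{eq:force}
\sum_{i:\,a_i=x}\partial_a\psi_i(a_i,b_i)+\sum_{i:\,b_i=x}\partial_b\psi_i(a_i,b_i)=0\qquad\text{for every }x.
\end{equation}
Varying the mass of an atom $x$ gives
\begin{equation}\label{eq:mass}
\frac1n\sum_{i:\,x\in I_i}\frac{r_i}{\sqrt{\mu(I_i)}}=1.
\end{equation}

Suppose some block has positive length. Among such blocks, let $[a,b]$ have the largest right endpoint. Put $s=\sqrt{\mu(\{b\})}$ and $S=n^{-1}\sum_{i:\,I_i=\{b\}}r_i$. Let $n\pi>0$ be the number of curves whose block has positive length and contains $b$. All these blocks end at $b$.

For $I_i=\{b\}$, \eqref{eq:near} gives $|\psi_i'(b)|\le C|b-u_i|\le C\sqrt{r_is}$. Thus \eqref{eq:psi}, \eqref{eq:force} and Cauchy--Schwarz yield $\pi\le C\sqrt{sS}$. In particular $s>0$, and \eqref{eq:mass} gives
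\[
S\le s\le S+\pi r_0.
\]
Hence $\pi\le Cs$, and $S\ge s/2$ when $r_0$ is small.

For $w>0$, push $\mu$ and the blocks forward by the map that collapses $[b-w,b]$ to $b$ and fixes all other points. No block loses mass, and the blocks $\{b\}$ now have mass $\mu([b-w,b])$. By \eqref{eq:force}, the first-order changes in $\sum_i\psi_i$ cancel, so this sum increases by at most $Cnw^2$. Maximality of $\Phi$ and $S\ge s/2$ give
\begin{equation}\label{eq:collapse}
\sqrt{\mu([b-w,b])}\le s+Cw^2/s.
\end{equation}

The curve with block $[a,b]$ does not prefer $\{b\}$. By \eqref{eq:psi} and \eqref{eq:collapse},
\[
c(b-a)\le r_0\big(\sqrt{\mu([a,b])}-s\big)\le Cr_0(b-a)^2/s.
\]
For small $r_0$, this forces $b-a>s$. The same curve does not prefer $[a,b-s]$ either, so
\[
cs\le r_0\sqrt{\mu([b-s,b])}\le Cr_0s.
\]
This is impossible for small $r_0$. All blocks are therefore points. Mass outside them could be removed to increase $\Phi$, so there is none.

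The first part of \eqref{eq:structure} is now \eqref{eq:mass}. For the second, replace the atoms $x_j$ and $x_k$ by one atom at $x_k$ of mass $(s_j+s_k)^2$, holding both groups of curves. By \eqref{eq:force}, $\Phi$ increases by at least $2s_js_k-C(n_j/n)(x_j-x_k)^2$. This quantity cannot be positive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

We work on $\Omega_n$ with $n$ large. By Lemma~\ref{lem:structure}, $N=N(\hat g_n)$ is the number of atoms. Rank them so that $s_1\ge s_2\ge\cdots$. Then $D_l=s_l^2$.

\emph{Upper bounds.} Let $\rho\ge n^{-1/2}$. An atom with $\bar r_j\le\rho$ holds a curve with $r_i\le\rho$, so there are at most $Cn\rho^{4/3}$ such atoms. The other atoms have $s_j>\rho/n$, and by \eqref{eq:structure} they are at least $c\rho/\sqrt n$ apart. Thus
\[
N\le Cn\rho^{4/3}+C\sqrt n/\rho+1.
\]
Taking $\rho=n^{-3/14}$ gives $N\le Cn^{5/7}$.

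Next count the atoms with $s_j\ge s$. Those with $\bar r_j>\rho$ are at least $c\sqrt{\rho s}$ apart. Each of the others holds at least $ns/\rho$ curves, at least half of which have $r_i\le2\rho$. The count is therefore at most
\[
1+C(\rho s)^{-1/2}+C\rho^{7/3}/s.
\]
For $n^{-17/10}\le s\le1$, the choice $\rho=s^{3/17}$ bounds it by $Cs^{-10/17}$. No atom has strength above $1$, and $N\le n$. Hence
\begin{equation}\label{eq:tail}
s_l\le Cl^{-17/10}\qquad(l\le N).
\end{equation}

\emph{Lower bounds.} Fix a small $c_1\le\rho_0$. Let $\rho=\rho_l$ be the dyadic number in $(c_1l^{-3/10}/2,\,c_1l^{-3/10}]$, and let $l\le cn^{5/7}$, with $c$ so small that $l\le c_0n\rho^{4/3}$. We claim that
\begin{equation}\label{eq:rich}
\begin{gathered}
\text{at least }\tfrac12c_0n\rho^{4/3}\text{ curves in }\I(\rho)\text{ are held by atoms}\\
\text{of rank at least }l\text{ and strength at least }cl^{-17/10}.
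\end{gathered}
\end{equation}
This gives $N\ge l$ and $s_l\ge cl^{-17/10}$, completing (i) and (ii).

By \eqref{eq:near}, a curve in $\I(\rho)$ held by $x_j$ has $|u_i-x_j|\le C\sqrt{\rho s_j}$. By \eqref{eq:tail}, the corresponding intervals for $j<l$ have total length at most $C\sqrt\rho\,l^{3/20}\le C\sqrt{c_1}\le c_*$. Lemma~\ref{lem:count}(a) shows that at least $c_0n\rho^{4/3}$ curves in $\I(\rho)$ are held by atoms of rank at least $l$.

Put $\lambda=c_2\rho^{17/3}$. Suppose that half of these curves are held by atoms of strength below $\lambda/8$, so that their gains are at most $\rho\lambda/8$. By pigeonhole, there is a point $z$ such that at least $cn\rho^{4/3}\sqrt{\rho\lambda}$ of them have $\psi_i(z)\le\rho\lambda/4$. Add mass $\lambda^2$ at $z$. Each of these curves now has gain at least $\rho\lambda/2-\rho\lambda/4$, and no other gain decreases. So $\Phi$ increases by at least
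\[
c\rho^{17/6}\lambda^{3/2}-\lambda^2=\lambda^2\big(c\,c_2^{-1/2}-1\big),
\]
where $c$ does not depend on $c_2$. For small $c_2$ this is a contradiction. Since $\lambda\asymp l^{-17/10}$, we obtain \eqref{eq:rich}.

\emph{Limits.} Given a subsequence, pass to a further one along which $G$ and every $(x_l,s_l)$ converge. The limiting strengths are of order $l^{-17/10}$. The limiting positions are distinct, since $s_js_k\le C(x_j-x_k)^2$ by \eqref{eq:structure}. Let $g$ be the function with this total rise and these dips.

Deleting all but the $L$ deepest dips moves $g$ and each $\hat g_n$ by at most $CL^{-6/5}$. For fixed $L$, the truncated functions converge, because their run heights do. Hence $d_a(\hat g_n,g)\to0$ along the subsequence.

The functions $\sqrt{F_n}$ and $\sqrt F$ are $1$-Lipschitz on the separable space $(\mathcal F,d_a)$. By the strong law, almost surely $F_n\to F$ at every point. Therefore $F(g)=\lim F_n(\hat g_n)\le F(\tilde g)$ for every $\tilde g\in\mathcal F$, which proves (iii). \qed

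\subsection{Proof of Theorem~\ref{thm:slow}}

We show that a sample mean close to a fixed function must reproduce many of its gaps very accurately, and that each such coincidence is unlikely. Put
\[
l=\lfloor n^{5/13}\rfloor,\qquad w=l^{-1},\qquad s=l^{-17/10},\qquad m=l^{6/5},\qquad\rho=\rho_l.
\]
Then $n\rho^{4/3}\asymp lm$, $ns/\rho\asymp m$ and $\rho s\asymp w^2$. Write $\varepsilon=\varepsilon_n=\eta/m$, so that $\eta\to0$. Enlarging $\varepsilon$ if necessary, assume $\eta\ge1/l$. For large $n$ we have
\[
\varepsilon\sqrt w=\eta s,\qquad s^2\le\varepsilon w,\qquad\varepsilon\le w.
\]

Fix $g$. We may assume that some sample in $\Omega_n$ has a Karcher mean within $\varepsilon$ of $g$, since otherwise the probability is at most $\pr(\Omega_n^c)$. Fix one such mean $g^\circ$, with coordinates $(G^\circ,\mu^\circ)$. It is a deterministic function satisfying Lemma~\ref{lem:structure} and \eqref{eq:tail}. It suffices to bound the probability of the event $\mathcal E$ that $\Omega_n$ occurs and some mean $\hat g$ has $d_a(\hat g,g^\circ)\le2\varepsilon$. The constants below do not depend on $g^\circ$ or $\eta$.

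\emph{Step 1: regular atoms.} Work on $\mathcal E$. By \eqref{eq:rich}, at least $clm$ curves in $\I(\rho)$ are held by atoms of rank at least $l$ and strength at least $cs$. By \eqref{eq:tail}, there are at most $Cl$ such atoms, each of strength at most $Cs$. By \eqref{eq:structure}, each holds at most $Cm$ curves with $r_i>\rho/2$. So at least $cl$ of them hold at least $cm$ curves of $\I(\rho)$ each.

Only $Clm$ one-dip curves have $r_i\le\rho/2$. Hence at least half of the latter atoms hold at most $Cm$ curves in total. Call these atoms \emph{regular}, and fix a constant $c_3>0$ such that their masses are at least $4c_3s^2$.

\emph{Step 2: comparison with $g^\circ$.} Fix a maximal disjoint family of closed intervals of length at most $s^2$ and $\mu^\circ$-mass at least $c_3s^2$. Let $\Z$ be the set of their left endpoints. At most $l$ of the intervals contain one of the $l$ heaviest atoms of $\mu^\circ$, and the other atoms have total mass at most $Cls^2$. Thus $|\Z|\le Cl$.

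Choose $\gamma$ such that $p=q_{g^\circ}*\gamma$ satisfies $\|q_{\hat g}-p\|\le3\varepsilon$. During the dip of $\hat g$ at a regular atom $x$, the position of $g^\circ\circ\gamma$ covers a closed interval $J_x$. Let $z(x)$ be the point of $\Z$ nearest to the left end of $J_x$, breaking ties to the left. Then $z(x)$ is nondecreasing in $x$.

For consecutive regular atoms $x<x'$, write $z=z(x)$ and $z'=z(x')$. Let $e$ be the norm of $q_{\hat g}-p$ on the time interval from the start of the first dip to the end of the second. Summed over all consecutive pairs, the gaps $x'-x$ total at most $1$, the values $e^2$ total at most $18\varepsilon^2$, and the numbers of points of $\Z$ strictly between $z$ and $z'$ total at most $Cl$. Hence at least $cl$ pairs satisfy
\[
x'-x\le Cw,\qquad e\le C\varepsilon\sqrt w=C\eta s,\qquad |\Z\cap(z,z')|\le C.
\]
Call $z\le z'$ in $\Z$ \emph{admissible} if the last inequality holds. There are at most $Cl$ admissible pairs.

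Consider one of these pairs $x<x'$. Taking positive or negative parts does not increase $\mathbb L^2$ distances. So during either dip, $g^\circ\circ\gamma$ rises by at most $e^2$ and, for small $\eta$, falls by at least $c_3s^2$. Thus $J_x$ and $J_{x'}$ have length at most $s^2$ and mass at least $c_3s^2$. By maximality of the family, their left ends are within $2s^2$ of $z$ and $z'$.

On any time interval, the square roots of the rises of $\hat g$ and $g^\circ\circ\gamma$ differ by at most the norm of $q_{\hat g}-p$ there. Apply this to $[0,1]$, to the interval preceding the first dip, and to the interval defining $e$. Since $e\sqrt w+e^2+s^2\le C\varepsilon w$, we obtain
\begin{equation}\label{eq:gap}
|G-G^\circ|\le C\varepsilon,\qquad|x-z|\le C\varepsilon,\qquad|(x'-x)-(z'-z)|\le C\varepsilon w.
\end{equation}

Call an ordered pair $(i,i')$ of one-dip curves with $r_i,r_{i'}\le\rho$ a \emph{witness} for $(z,z')$ if, for some sample mean and some choice of blocks, all of the following hold:
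\begin{itemize}
\item the two curves are held by distinct atoms $x$ and $x'$, respectively;
\item the atom $x$ holds at most $Cm$ curves;
\item $|u_i-x|+|u_{i'}-x'|+|x'-x|\le Cw$, and \eqref{eq:gap} holds.
\end{itemize}
This event is semialgebraic in the run heights, hence measurable. By \eqref{eq:near} and the preceding counts, on $\mathcal E$ there are at least $clm^2$ witnesses for admissible pairs.

\emph{Step 3: a given pair is rarely a witness.} We show that for each $(z,z')$,
\begin{equation}\label{eq:witness}
\pr\big((1,2)\text{ is a witness for }(z,z')\big)\le C\rho^{8/3}w^2m\varepsilon.
\end{equation}
Use angles in $(0,\pi/2)$, writing $u_i=\sin^2\theta_i$ and $x=\sin^2\alpha$. Then
\[
\sqrt{GH_i}-\psi_i(x)=\sqrt{GH_i}\cos(\theta_i-\alpha).
\]
Fix $f_3,\dots,f_n$ and $r_1,H_1,r_2,H_2$, and let the two remaining parameters vary along a line:
\[
\theta_1(t)=\theta_1^0+t/\sqrt{H_1},\qquad\theta_2(t)=\theta_2^0-t/\sqrt{H_2}.
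\]
A \emph{configuration} $\Sigma$ consists of a total rise $G$, finitely many atoms, and an assignment of the one-dip curves to atoms. Let $Q_t(\Sigma)$ be the sum of the resulting matching values, as in \eqref{eq:block}, minus $n/2$ times the total variation of the template. Whenever the bounds in Assumption~\ref{ass:one} hold, sample means with their blocks maximize $Q_t$. If curves $1$ and $2$ are assigned to angles $\alpha_1$ and $\alpha_2$, then
\begin{equation}\label{eq:deriv}
\partial_tQ_t(\Sigma)=\sqrt G\,\big\{\sin(\alpha_1-\theta_1(t))-\sin(\alpha_2-\theta_2(t))\big\}.
\end{equation}

Suppose $(1,2)$ is a witness for $(z,z')$ at two values $t<t'$, with maximizers $\Sigma$ and $\Sigma'$. For both configurations, the arguments of the sines in \eqref{eq:deriv} are $O(w)$ throughout $[t,t']$. By \eqref{eq:gap}, the two configurations have values of $G$, $\alpha_1$ and $\alpha_2$ that differ by $O(\varepsilon)$, and values of $\alpha_2-\alpha_1$ that differ by $O(\varepsilon w)$. The two derivatives \eqref{eq:deriv} therefore differ by $O(\varepsilon w)$ on $[t,t']$. Since $Q_t(\Sigma')\le Q_t(\Sigma)$, integration gives
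\begin{equation}\label{eq:up}
Q_{t'}(\Sigma')-Q_{t'}(\Sigma)\le C\varepsilon w\,(t'-t).
\end{equation}

For a bound in the other direction, shift the atom of $\Sigma$ that holds curve $1$ by an angle $\zeta$, keeping all assignments. The derivative of $Q_t$ in $\zeta$ vanishes at $\zeta=0$, by optimality. This atom does not hold curve $2$, so the derivative of $Q_{t'}$ at $\zeta=0$ is
\[
\sqrt{GH_1}\,\big\{\sin(\theta_1(t')-\alpha_1)-\sin(\theta_1(t)-\alpha_1)\big\}\ge c(t'-t).
\]
The second derivative is at most $Cm$ in absolute value, because the atom holds at most $Cm$ curves. Taking $\zeta$ to be a small multiple of $(t'-t)/m$, and using that $\Sigma'$ maximizes $Q_{t'}$, we get
\[
Q_{t'}(\Sigma')-Q_{t'}(\Sigma)\ge c(t'-t)^2/m.
\]
Together with \eqref{eq:up}, this gives $t'-t\le Cm\varepsilon w$.

The set of $(\theta_1,\theta_2)$ that produce a witness thus lies in a square of side $Cw$, and meets each of these parallel lines in a set of diameter at most $Cm\varepsilon w$. Its area is at most $Cw^2m\varepsilon$. The vector $(\theta,H,r^{4/3})$ has a bounded density, so integrating over $r_1,r_2\le\rho$ and the remaining variables proves \eqref{eq:witness}.

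\emph{Step 4: conclusion.} By \eqref{eq:witness}, the expected number of witnesses for admissible pairs is at most
\[
Cn^2\cdot l\cdot\rho^{8/3}w^2m\varepsilon\le Clm^2\eta.
\]
Markov's inequality and Step 2 give $\pr(\mathcal E)\le C\eta$. The probability in the theorem is therefore at most $C\eta+\pr(\Omega_n^c)$, uniformly in $g$. \qed

\subsection{Proofs of Propositions~\ref{prop:pieces} and~\ref{prop:fold}}

\begin{proof}[Proof of Proposition~\ref{prop:pieces}]
All $f_i$ are within $\sqrt M\varepsilon$ of the function with run heights $h_1,\dots,h_M$. A sample mean $\hat g$ is therefore within $\sqrt M\varepsilon$ of some $f_i$, and within $3\sqrt M\varepsilon$ of all of them.

Parametrize $\hat g$ by cumulative variation, and choose optimal cuts. In an optimal alignment, the cumulative variations of $\hat g$ and $f_i$ differ by $O(\varepsilon)$. So for small $\varepsilon$ and $k<M$, the window of radius $\delta/3$ around $h_1+\dots+h_k$ contains exactly one cut of each $f_i$, namely the junction of pieces $k$ and $k+1$.

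Suppose this junction is a peak; valleys are symmetric. Rearrange $\hat g$ in the window so that all its rise precedes all its fall, and move every cut in the window to the new peak. This preserves $V(\hat g)$ and decreases no term in \eqref{eq:runs}. Some term increases strictly unless, within the window, $\hat g$ has no fall before any cut and no rise after any cut. By optimality, these cuts all coincide.

Splitting $\hat g$ at the common cuts makes each $K(\hat g,f_i)$ equal to the sum of its values on the pieces. For any other concatenation, $K$ is at least the corresponding sum, and $V$ is additive. Each piece of $\hat g$ must therefore minimize its own objective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fold}]
Work in a small $C^3$ ball around $f_0$. Each $f$ in it has a unique minimizer $\tau$ of $\dot f$. If $\dot f(\tau)\ge0$, then $f$ is increasing. Otherwise it is a one-dip curve, with turning points $t_1<t_2$ near $t_0$. Put $b_0=\frac23\big(12/f_0'''(t_0)\big)^{1/3}$ and define the continuous map
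\[
\Theta(f)=\begin{cases}(A,\ B,\ r^{4/3}),&\dot f(\tau)<0,\\ \big(f(\tau)-f(0),\ f(1)-f(\tau),\ -b_0\dot f(\tau)\big),&\dot f(\tau)\ge0.\end{cases}
\]
In the first case, the derivatives of $A$, $B$ and $r^2$ in a direction $\varphi$ are $\varphi(t_1)-\varphi(0)$, $\varphi(1)-\varphi(t_2)$ and $\varphi(t_1)-\varphi(t_2)$. Also $r^2=(f_0'''(t_0)+o(1))(t_2-t_1)^3/12$, where $o(1)$ tends to zero with the radius of the ball. In the second case, $\tau$ has derivative $-\ddot\varphi(\tau)/f'''(\tau)$, and $\dot f(\tau)=o(1)$. In both cases, the derivative of $\Theta$ is $L\varphi+o(1)\|\varphi\|_{C^3}$, where
\[
L\varphi=\big(\varphi(t_0)-\varphi(0),\ \varphi(1)-\varphi(t_0),\ -b_0\dot\varphi(t_0)\big).
\]

The set $\{f:\min\dot f\ge0\}$ is convex, so a segment passes between the two cases at most twice. Integrating along segments shows that, for fixed $W$, the map $\xi\mapsto\Theta(W+\sum_k\xi_k\varphi_k)$ is an invertible linear map plus a map with small Lipschitz constant. It is therefore bi-Lipschitz, uniformly in $W$, on the set where $f$ lies in the ball. This gives the bounded density in (b), and the other requirements of Assumption~\ref{ass:one} hold once the ball is small.

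For (a), $W$ is as close as we like to $f_0-\sum_k\xi_k^0\varphi_k$ with positive probability. On that event, the contraction principle shows that the image of a fixed small ball around $\xi^0$ contains a fixed ball around $\Theta(f_0)$. The third coordinate of $\Theta(f_0)$ is zero, so this ball contains a box $\mathcal B$ of the required form. The Lipschitz bound and the lower bound on the density of $\xi$ now give Assumption~\ref{ass:fold}.
\end{proof}

\end{document}
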